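\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\def\mm{\mathfrak{m}}
\def\Oc{\mathcal{O}}
\def\Kc{\mathcal{K}}
\def\Ec{\mathcal{E}}
\def\Jc{\mathcal{J}}
\def\Ic{\mathcal{I}}
\def\Hb{\mathbf{H}}
\def\Sym{\mathrm{Sym}}

\title[On the equations of the moving hypersurface ideal]{On the equations of the moving hypersurface ideal of a general rational scroll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bigraded Hilbert function of the Rees algebra of a general rational ruled hypersurface is determined, in any degree and any dimension, and a system of generators of its defining ideal is given. The main ingredient is a specialization of the Sylvester matrix of two binary forms to a multiplication map on an elliptic curve. A maximal rank theorem is deduced for scrolls of higher codimension, along an arithmetic progression of degrees. In characteristic zero, the Hilbert function is also determined for general rational curves of any degree in any projective space.
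\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field, and set $S=\KK[X_1,X_2]$, $A=\KK[T_0,\ldots,T_n]$ and $C=S\otimes_\KK A$. Fix an integer $c$ with $2\leq c\leq n$ and put $s=n-c$. A parametrized \emph{rational scroll} of degree $d\geq 1$ is a family, indexed by $\PP^1$, of linear spaces of codimension $c$ in $\PP^n$. It is given by an exact sequence of vector bundles
\begin{equation}\label{scroll}
0\rightarrow \Kc \rightarrow A_1\otimes \Oc_{\PP^1} \rightarrow \Ec \rightarrow 0, \qquad \mathrm{rank}\,\Kc=c, \quad \deg \Ec=d.
\end{equation}
For $c=n$ this is a parametrized curve $(g_0:\cdots:g_n)$ with $g_i\in S_d$. For $c=2$ it is a \emph{ruled hypersurface}: a plane curve if $n=2$, a ruled surface if $n=3$.

The polynomials in $C$ that vanish on the graph $\Gamma=\PP(\Ec)\subset\PP^1\times\PP^n$ are the moving hypersurfaces that follow the scroll. They form a bigraded ideal $J$, the \emph{moving hypersurface ideal}. We write $J_{\nu,k}$ for its part of degree $\nu$ in the $X_i$'s and degree $k$ in the $T_i$'s. When $c=n$, the ring $C/J$ is the Rees algebra of the ideal $(g_0,\ldots,g_n)$, and in general it is the Rees algebra of an $S$-module of rank $s+1$.

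The problem of describing $J$ comes from geometric modeling; see \cite{DA} for a survey. For plane curves it is solved when there is a syzygy of degree $1$ \cite{CHW,HSV,Bus} or of degree $2$ \cite{Bus,CD,KPU17}, and sextics are treated in \cite{KPU17}. For curves in $\PP^n$ it is solved when all the syzygies but one are linear \cite{KPU11}, and Madsen \cite{Mad} finds the generators whose degree $\nu$ is at least the second largest syzygy degree. For a \emph{general} parametrization of large degree, these results only reach the extreme values of $\nu$. The intermediate values are the subject of this paper.

\subsection*{Content of the paper}
For $\nu\geq 0$ and $k\geq 1$, the space $J_{\nu,k}$ is the kernel of the restriction map
$$\rho_{\nu,k}: S_\nu\otimes A_k\longrightarrow H^0(\PP^1,(\Sym^k\Ec)(\nu)),$$
whose source and target have dimensions $(\nu+1)\binom{k+n}{n}$ and $(\nu+1)\binom{k+s}{s}+d\binom{k+s}{s+1}$. We ask whether $\rho_{\nu,k}$ has \emph{maximal rank}, i.e.~is injective or surjective.

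Our main result, Theorem \ref{main}, concerns general ruled hypersurfaces, in any characteristic. It asserts that $\rho_{\nu,k}$ has maximal rank for all $d$, all $k$ and all $\nu\geq n-1$, so that
\begin{equation}\label{HF}
\dim J_{\nu,k}=\frac1n\binom{k+n-2}{n-1}\max\bigl\{0,\ (\nu+1)(k+2n-1)-nd\bigr\}.
\end{equation}
The range $\nu\leq n-1$ is the one where the depth hypothesis in Bus\'e's determinantal description \cite[\S 2.2]{Bus} can hold, so the whole bigraded Hilbert function is obtained. In Section \ref{equations} we deduce a system of generators of $J$. We also prove maximal rank for general scrolls of any codimension $c\geq3$, for all $d$ and $k$, whenever $\nu+1$ is divisible by $n,n-1,\ldots,n-c+3$.

In Section \ref{curves} we remove this divisibility condition for curves in characteristic zero. For a general rational curve of any degree in $\PP^n$, $n\geq3$, all the maps $\rho_{\nu,k}$ have maximal rank. The case $\nu=0$ is the theorem of Hirschowitz \cite{Hir} and Ballico--Ellia \cite{BE}. This gives the Hilbert function of every power of an ideal generated by general binary forms of the same degree. For three forms, Boij, Fr\"oberg and Lundqvist \cite{BFL} treated the powers $k\geq d-2$ and made a conjecture about the lower ones, in any number of variables. We obtain their conjecture in two variables, and we show that it fails in three.

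Two questions remain open. We do not prove maximal rank for all $\nu\geq n-1$ when $2<c<n$. Also, in some bidegrees we only bound the number of minimal generators of $J$.

\subsection*{A cohomological description of the ideal}
Write $\Kc=\bigoplus_{i=1}^c\Oc(-\mu_i)$. The first map in \eqref{scroll} is given by forms $p_1,\ldots,p_c\in C$ of bidegrees $(\mu_i,1)$, called a \emph{$\mu$-basis}. They generate the ideal of $\Gamma$ over each affine chart of $\PP^1$. Hence $J$ is the ideal of inertia forms $\left((p_1,\ldots,p_c):\mm^\infty\right)$, where $\mm=(X_1,X_2)$. Let $\Jc_k$ be the kernel of $A_k\otimes\Oc_{\PP^1}\rightarrow\Sym^k\Ec$.

\begin{proposition}\label{basic}
The kernel and the cokernel of $\rho_{\nu,k}$ are $H^0(\Jc_k(\nu))$ and $H^1(\Jc_k(\nu))$. If $\rho_{\nu,k}$ is surjective, then so is $\rho_{\nu,k+1}$. If $\nu+1\geq\max_i\mu_i$, then $\rho_{\nu,k}$ is surjective for all $k\geq1$.
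\end{proposition}
\begin{proof}
The first claim holds because $H^1(\Oc(\nu))=0$. The others hold because $A_1\otimes\Jc_k\rightarrow\Jc_{k+1}$ is onto, $H^1$ is right exact on $\PP^1$, and $\Jc_1=\Kc$.
\end{proof}

The scrolls with given $n,c,d$ form an irreducible family \cite{Str}. Its general member is defined by general forms $p_i$ whose degrees $\mu_i$ differ by at most one. Maximal rank in a given bidegree is an open condition, and by Proposition \ref{basic} only finitely many bidegrees need to be considered. We may therefore treat one bidegree at a time. Throughout the paper we set $r=\nu+1$.

\section{Inertia forms of two general polynomials}\label{inertia}

In this section $c=2$. The $\mu$-basis consists of two general forms $p,q$ of bidegrees $(\mu,1)$ and $(d-\mu,1)$, where $\mu=\lfloor d/2\rfloor$. Given $\nu\geq0$, we set
$$b=d-2r,\qquad m=d-2-\nu=b+r-1,$$
$$e(\nu,k)=r(k+2n-1)-nd=r(k-1)-nb.$$

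\subsection{The Sylvester matrix}\label{sylvester}
The Koszul complex of $p,q$ gives an exact sequence
\begin{equation}\label{koszul}
0\rightarrow A_{k-2}\otimes\Oc(-d)\rightarrow A_{k-1}\otimes\Kc\rightarrow\Jc_k\rightarrow0 .
\end{equation}
In particular,
\begin{equation}\label{chi}
\chi(\Jc_k(\nu))=(b+r)\dim A_{k-2}-b\dim A_{k-1}=\frac1n\binom{k+n-2}{n-1}e(\nu,k).
\end{equation}
By Serre duality, the map induced on $H^1$ by the first arrow of \eqref{koszul}, twisted by $\nu$, is the part of degree $k$ of the graded $A$-linear map
$$\Sigma_\nu: S_m^\vee\otimes A(-2)\longrightarrow (S_{m-\mu}\oplus S_{m-d+\mu})^\vee\otimes A(-1),$$
the transpose of the Sylvester map $(u,v)\mapsto up+vq$. Therefore
\begin{equation}\label{duality}
J_{\nu,*}/(p,q)_{\nu,*}\simeq\ker\Sigma_\nu,\qquad \bigoplus_{k\geq1}\mathrm{coker}\,\rho_{\nu,k}\simeq\mathrm{coker}\,\Sigma_\nu .
\end{equation}
The first isomorphism is Jouanolou's duality. It can be made explicit by applying an element of $\ker\Sigma_\nu$ to the Morley form of $p,q$ of bidegree $(m,\nu)$; see \cite[\S 2.1]{Bus}.

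If $b\leq0$, that is if $\nu\geq\lceil d/2\rceil-1$, the target of $\Sigma_\nu$ is zero. In this range $J/(p,q)$ is $\bigoplus_\nu H^1(\Oc(\nu-d))\otimes A(-2)$. It is generated by its part of bidegree $(\lceil d/2\rceil-1,2)$, which has a basis of Sylvester forms \cite[\S 2.4]{Bus}.

If $b\geq1$, then $\mu\geq r$. Hence $(p,q)_{\nu,*}=0$, and $\Sigma_\nu$ is a $b\times(b+r)$ matrix of linear forms.

\subsection{Inertia forms of degree $\leq n-1$}
Here the method of \cite[\S 2.2]{Bus} applies, and we only need to check its depth hypothesis.

\begin{proposition}[$b\geq1$, $\nu\leq n-1$]\label{BR}
The $A$-module $J_{\nu,*}$ has a linear resolution whose $i$-th term, $0\leq i\leq\nu$, is
$$A(-d+2\nu-i)^{\binom{b+r}{b+1+i}\binom{b+i-1}{i}}.$$
In particular, it is minimally generated by $\binom{d-\nu-1}{\nu}$ determinantal forms of degree $d-2\nu$.
\end{proposition}
\begin{proof}
Consider the pairs in $S_\mu\oplus S_{d-\mu}$ whose Sylvester map to $S_m$ is not injective. In such a pair, either one form is zero or the two forms have a common factor of degree $r+1$. Since $\mu\geq r$, these pairs form a cone of codimension at least $r+1$. The pair $(p,q)$ is a general linear map from $\KK^{n+1}$ to $S_\mu\oplus S_{d-\mu}$, and $r+1\leq n+1$. So the ideal of maximal minors of $\Sigma_\nu$ has depth at least $r+1$. The Buchsbaum--Rim complex of $\Sigma_\nu$ is then acyclic \cite[Theorem A2.10]{Eis}, and it gives the stated resolution of $\ker\Sigma_\nu$.
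\end{proof}

\subsection{Sylvester matrices and elliptic curves}
For $r>n$ the required depth exceeds the dimension of $A$. We will instead specialize $\Sigma_\nu$ to a matrix whose kernel and cokernel can be computed on an elliptic curve. The multiplication matrices in the next lemma are those that define Arrondo's generalized Schwarzenberger bundles \cite{Arr}. The point of the lemma is that in genus one they are Sylvester matrices.

\begin{lemma}\label{key}
Let $E$ be an elliptic curve, let $B$ and $L$ be line bundles on $E$ of degrees $b\geq1$ and $r$, and let $\sigma_0,\ldots,\sigma_n\in H^0(L)$. There exist forms $\bar p,\bar q\in C$ of bidegrees $(\mu,1)$ and $(d-\mu,1)$, and isomorphisms
$$H^0(B)\simeq S_{m-\mu}\oplus S_{m-d+\mu},\qquad H^0(B\otimes L)\simeq S_m,$$
which identify multiplication by $\sum_i\sigma_iT_i$ with the map $(u,v)\mapsto u\bar p+v\bar q$.
\end{lemma}
\begin{proof}
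Choose a line bundle $h$ of degree $2$ such that $B$ is not a power of $h$, and let $\pi:E\rightarrow\PP^1$ be the double cover it defines. Write $\pi_*B=\Oc(\alpha_1)\oplus\Oc(\alpha_2)$ with $\alpha_1\geq\alpha_2$. Comparing Euler characteristics gives $\alpha_1+\alpha_2=b-2$. No line bundle $B\otimes h^j$ has both $H^0$ and $H^1$ non-zero, so $\alpha_1-\alpha_2\leq1$. Since $2m-(b-2)=d$, we get $\alpha_1=m-\mu$ and $\alpha_2=m-d+\mu$. This is the first isomorphism.

The bundle $G=\pi_*(B\otimes L)$ has rank $2$ and degree $b+r-2=m-1$, and $H^1(G)=0$. Hence $G(1)$ is globally generated, and a general section of it vanishes nowhere. This section gives an exact sequence
$$0\rightarrow\Oc(-1)\rightarrow G\xrightarrow{\lambda}\Oc(m)\rightarrow0 .$$
As $\Oc(-1)$ has no cohomology, $\lambda$ induces the second isomorphism.

Finally, the composition $\lambda\circ\pi_*(\sigma_i):\Oc(\alpha_1)\oplus\Oc(\alpha_2)\rightarrow\Oc(m)$ is given by two binary forms $\bar p_i,\bar q_i$ of degrees $\mu$ and $d-\mu$. Take $\bar p=\sum\bar p_iT_i$ and $\bar q=\sum\bar q_iT_i$.
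\end{proof}

The next lemma follows from the classical theory of Atiyah \cite{Ati} and Oda \cite{Oda}. We give a proof that is valid in every characteristic.

\begin{lemma}[$r>n$]\label{W}
There exist an elliptic curve $E$ and an exact sequence of vector bundles
$$0\rightarrow L^{-1}\rightarrow A_1\otimes\Oc_E\rightarrow W\rightarrow0$$
where $L$ is a line bundle of degree $r$ and $\Sym^jW$ is semistable for all $j\geq0$.
\end{lemma}
\begin{proof}
Take an isogeny $f:E'\rightarrow E$ of degree $n$ and a line bundle $N$ of degree $r$ on $E'$. Then $W=f_*N$ has rank $n$ and degree $r$. Since $E'\times_EE'\simeq E'\times\ker f$, a composition series of $\Oc_{\ker f}$ gives a filtration of $f^*W$ whose quotients are translates of $N$. Thus $f^*\Sym^jW$ is filtered by line bundles of the same degree $jr$. It is therefore semistable, and so is $\Sym^jW$.

For every $x\in E$, the bundle $W(-x)$ is semistable of positive slope, so $H^1(W(-x))=0$. Hence $W$ is globally generated. The failure of $n+1$ sections to generate $W$ at a given point is a condition of codimension $2$. So $n+1$ general sections generate $W$ everywhere, and the kernel is $(\det W)^{-1}$.
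\end{proof}

\subsection{Inertia forms of degree $\geq n-1$}

\begin{theorem}[$c=2$, $\nu\geq n-1$]\label{main}
For a general ruled hypersurface of any degree $d$ in $\PP^n$, the map $\rho_{\nu,k}$ has maximal rank for all $k\geq1$. The dimension of $J_{\nu,k}$ is given by \eqref{HF}.
\end{theorem}
\begin{proof}
The second assertion follows from the first and \eqref{chi}. By \eqref{duality}, we may assume that $b\geq1$, and we must show that $\Sigma_\nu$ has maximal rank in degree $k$.

Suppose that $r=n$. By Proposition \ref{BR}, $\Sigma_\nu$ is injective in degrees $k\leq b+1$. Since $e(\nu,b+1)=0$, it is bijective in degree $b+1$, and hence surjective in all higher degrees.

Suppose now that $r>n$. The matrix $\Sigma_\nu$ is defined for every pair of forms of the given bidegrees, and its rank in degree $k$ is lower semicontinuous. So one example is enough. Take $E,L,W$ as in Lemma \ref{W}, and write the inclusion of $L^{-1}$ as $\sum\sigma_iT_i$ with $\sigma_i\in H^0(L)$. We have an exact sequence
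$$0\rightarrow A_{k-2}\otimes L^{-1}\rightarrow A_{k-1}\otimes\Oc_E\rightarrow\Sym^{k-1}W\rightarrow0 .$$
Let $B$ be a general line bundle of degree $b$, and put $F=\Sym^{k-1}W\otimes B^{-1}$. Since $H^0(B^{-1})=0$, we obtain the exact sequence
$$0\rightarrow H^0(F)\rightarrow A_{k-2}\otimes H^0(B\otimes L)^\vee\rightarrow A_{k-1}\otimes H^0(B)^\vee\rightarrow H^1(F)\rightarrow0 .$$
The middle map is the transpose of multiplication by $\sum\sigma_iT_i$. By Lemma \ref{key}, it is the part of degree $k$ of the matrix $\Sigma_\nu$ of a pair $(\bar p,\bar q)$.

The bundle $F$ is semistable. If its slope is negative then $H^0(F)=0$. If its slope is positive then $H^1(F)=H^0(F^\vee)^\vee=0$. If its slope is zero, a non-zero section makes $B$ a Jordan--H\"older factor of $\Sym^{k-1}W$, which is not the case for general $B$. So the middle map always has maximal rank.
\end{proof}

\section{Equations of the moving hypersurface ideal}\label{equations}

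\subsection{The case $c=2$}
We keep the notation of Section \ref{inertia} and put $\kappa=k+2n-1$. For $\nu\geq n-1$, the generators of $J$ lie along the hyperbola $r\kappa=nd$.

\begin{theorem}[$c=2$]\label{gens}
The moving hypersurface ideal of a general ruled hypersurface of degree $d$ is generated by $p$, $q$, the Sylvester forms of bidegree $(\lceil d/2\rceil-1,2)$ and, for each $\nu$ with $2\nu+2<d$,
\begin{itemize}
\item the determinantal forms of bidegree $(\nu,d-2\nu)$, if $\nu\leq n-2$;
\item bases of the (at most two) spaces $J_{\nu,k}$ with $0<e(\nu,k)<2r$, if $\nu\geq n-1$.
\end{itemize}
Moreover, if $\nu\geq n+1$, the number of minimal generators of bidegree $(\nu,k)$ is at most
\begin{equation}\label{count}
\frac1n\binom{k+n-2}{n-1}\max\bigl\{0,\ \kappa-|e(\nu,k)-\kappa|\bigr\},
\end{equation}
with equality when $e(\nu,k)\leq r$.
\end{theorem}
\begin{proof}
For the first assertion, Section \ref{sylvester} and Proposition \ref{BR} leave only the case $b\geq1$, $\nu\geq n-1$. If $e(\nu,k)\leq0$ then $J_{\nu,k}=0$. If $e(\nu,k)\geq2r$ then $e(\nu,k-2)\geq0$, which forces $k\geq4$. By Theorem \ref{main}, the module $Q=\mathrm{coker}\,\Sigma_\nu$ then vanishes in degrees $\geq k-2$. The Koszul complex of $T_0,\ldots,T_n$ shows that $\mathrm{Tor}^A_2(Q,\KK)_k=0$. Hence $\ker\Sigma_\nu$ has no minimal generator of degree $k$.

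The $S$-module $J_{*,k}=\bigoplus_\nu H^0(\Jc_k(\nu))$ is free. So $\dim (J_{\nu,k}/S_1J_{\nu-1,k})$ is the second difference of its Hilbert function. For $\nu\geq n+1$, this equals \eqref{count} by \eqref{HF}. If $e(\nu,k)\leq r$ then $J_{\nu,k-1}=0$, and all these elements are minimal generators of $J$.
\end{proof}

These generators can be written down. As $\Sigma_\nu$ is surjective in the degrees concerned, Cramer's rule gives a basis of its kernel, and the Morley form turns it into a basis of $J_{\nu,k}$.

For a general ruled surface in $\PP^3$ and $\nu\geq2$, formula \eqref{HF} reads
$$\dim J_{\nu,k}=\frac{k(k+1)}{6}\max\{0,(\nu+1)(k+5)-3d\}.$$
For instance, if $d=12$ the first moving surfaces in each degree $\nu$ are as follows.
$$\begin{array}{c|cccccc}
\nu&0&1&2&3&4&5\\ \hline
\text{least $k$ with } J_{\nu,k}\neq0&12&10&8&5&3&2\\
\dim J_{\nu,k}&1&10&36&20&8&6
\end{array}$$
For $\nu=3$ and $\nu=4$ they appear below the degree $d-2\nu$ of the determinantal forms.

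\subsection{The case $c\geq3$}
We divide by the elements of a $\mu$-basis one at a time, as in \cite{KPU11,Mad}. At each step the scroll is specialized so that the element removed contributes no cohomology.

\begin{theorem}[$c\geq3$]\label{codim}
Let $\ell$ be the least common multiple of the integers $n,n-1,\ldots,n-c+3$. For a general scroll of any degree $d$, the map $\rho_{\nu,k}$ has maximal rank for all $k\geq1$ whenever $\ell$ divides $\nu+1$. Consequently, for every $k$, the degrees of the elements of a basis of the free $S$-module $J_{*,k}$ differ by at most $\ell$.
\end{theorem}
\begin{proof}
Fix $k$, and let $P(n,c,r)$ be the assertion that $\rho_{r-1,k}$ has maximal rank for the general scroll of every degree. We claim that if $c\geq3$ and $r=an$ with $a$ an integer, then $P(n-1,c-1,r+ka)$ implies $P(n,c,r)$.

If $d\leq cr$ then all $\mu_i\leq r$, and Proposition \ref{basic} applies. Otherwise, choose a surjection $A_1\otimes\Oc\rightarrow\Oc(a)^n$; its kernel is $\Oc(-r)$. Choose also a general quotient $\Oc^n\rightarrow\Ec'$ of rank $s+1$ and degree $d-a(s+1)>0$. It is a scroll of codimension $c-1$ in $\PP^{n-1}$, with associated bundles $\Jc'_k$. The composite surjection onto $\Ec=\Ec'(a)$ is a scroll of degree $d$, and there is an exact sequence
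$$0\rightarrow A_{k-1}\otimes\Oc(-1)\rightarrow\Jc_k(r-1)\rightarrow\Jc'_k(r+ka-1)\rightarrow0 .$$
The first term has no cohomology, so the claim follows by semicontinuity.

To apply the claim $c-2$ times, we need $n-j$ to divide
$$r_j=r\prod_{i=0}^{j-1}\frac{k+n-i}{n-i}\qquad\text{for }0\leq j\leq c-3 .$$
This holds when $\ell$ divides $r$, because a partial fraction expansion gives
$$\frac{r_j}{n-j}=\binom{k+n}{j}\sum_{i=0}^j(-1)^{j-i}\binom ji\frac{r}{n-i}.$$
We are reduced to $P(n-c+2,2,r_{c-2})$. Since $r_{c-2}\geq r\geq n$, this is Theorem \ref{main}.

Finally, write $\Jc_k=\bigoplus\Oc(-a_i)$ with $a_i\geq0$. Maximal rank of $\rho_{r-1,k}$ means that $r$ does not lie strictly between two of the $a_i$'s. This holds for every positive multiple $r$ of $\ell$, whence the last assertion.
\end{proof}

\section{Rational curves and powers of general ideals}\label{curves}

In this section $\KK$ has characteristic zero and $c=n$. The map $\rho_{\nu,k}$ is now the substitution $T_i\mapsto g_i$, from $S_\nu\otimes A_k$ to $S_{\nu+kd}$. We use Hirschowitz's \emph{m\'ethode d'Horace} \cite{Hir}, together with the following theorem.

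\begin{theorem}[\cite{Hir,HH82,HH85} for $N=3$, \cite{BE} for $N\geq4$]\label{known}
Let $Y\subset\PP^N$, $N\geq3$, be a general union of lines and of at most one other smooth rational curve, of arbitrary degree. Then $H^0(\Oc_{\PP^N}(k))\rightarrow H^0(\Oc_Y(k))$ has maximal rank for all $k$.
\end{theorem}

See also \cite{Bal}. In Sections \ref{vertical} and \ref{numerical} we fix $n\geq3$ and $r\geq2$, and we write $N_k=\binom{k+n}{n}$.

\subsection{Vertical curves}\label{vertical}
A curve in $\PP^1\times\PP^N$ is \emph{vertical} if it lies in a fiber $\{x\}\times\PP^N$. General vertical curves lie in general, hence distinct, fibers. A subscheme $Z$ is \emph{independent in degree $k$} if the forms of bidegree $(r-1,k)$ restrict onto $H^0(\Oc_Z(r-1,k))$.

\begin{lemma}\label{indep}
The following unions of general vertical curves are independent in degree $k$.
\begin{itemize}
\item[\rm(i)] In $\PP^1\times\PP^2$, at most $\gamma_k$ lines, where $\gamma_k=r(k+2)/2$ if $r$ is even and $\gamma_k=(r-1)(k+2)/2+1$ if $r$ is odd.
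\item[\rm(ii)] In $\PP^1\times\PP^{n-1}$ with $n\geq4$, a union of $r$ groups of curves. Here each group consists of lines and at most one other smooth rational curve, and its \emph{load}
$$k\cdot(\text{total degree})+(\text{number of components})$$
is at most $N_k-N_{k-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $r=2$, and let $F$ be a form of bidegree $(1,k)$ that vanishes on $k+2$ general lines $\{z_a\}\times l_a$. On $\PP^1\times l_1$ it vanishes along $\{z_1\}\times l_1$ and at $k+1$ further points with distinct images in $l_1$. So it vanishes on $\PP^1\times l_1$. Dividing by the equation of $l_1$ and using induction on $k$, we get $F=0$. The source and the target of the restriction map both have dimension $(k+1)(k+2)$, so this map is bijective.

Let $r=2u$. Choose an affine coordinate $x$ and distinct scalars $\xi_1,\ldots,\xi_u$. Take $u$ copies of the previous configuration, the $i$-th one in the fibers $x=\xi_i+\varepsilon z_a$. For $F$ of bidegree $(1,k)$, consider the form
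$$F\bigl((x-\xi_i)/\varepsilon,T\bigr)\prod_{l\neq i}(x-\xi_l)^2 .$$
As $\varepsilon\rightarrow0$, its restriction to the $i$-th copy tends to that of $F$, up to a non-zero constant. Its restrictions to the other copies tend to zero. So the union is independent for general $\varepsilon$.

If $r$ is odd, add one line in a new fiber $x=x_0$. The forms that do not involve $x$ give all sections on this line, and the multiples of $x-x_0$ give all sections on the others.

(ii) Move each group into a single fiber, using $r$ distinct fibers. The curves stay disjoint because $n-1\geq3$. A form of bidegree $(r-1,k)$ can be prescribed freely on $r$ fibers, and $h^0(\Oc_{\PP^{n-1}}(k))=N_k-N_{k-1}$. We conclude by Theorem \ref{known} and semicontinuity.
\end{proof}

\subsection{The critical degrees}\label{numerical}
For $k\geq1$ put $\delta_k=(N_k-1)/k$, and define
$$D_k=\lfloor r\delta_k\rfloor,\qquad D_k^+=\lceil r\delta_k\rceil,\qquad j_k=r(N_k-1)-kD_k .$$
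Thus $0\leq j_k<k$. Maximal rank of $\rho_{r-1,k}$ means surjectivity for $d\leq D_k$ and injectivity for $d\geq D_k^+$.

\begin{lemma}[$k\geq2$]\label{num}
We have $D_k-D_{k-1}\geq j_{k-1}+j_k$. Moreover:
\begin{itemize}
\item[\rm(i)] if $n=3$ and $r\neq3$, then $D_k^+-D_{k-1}\leq\min\{D_{k-1}-j_{k-1},\ \gamma_k\}$;
\item[\rm(ii)] if $n\geq4$, then $D_{k-1}\geq r(k+1)+2j_{k-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $n=3$. Then $\delta_k=(k^2+6k+11)/6$, and we put $w=r(\delta_k-\delta_{k-1})=r(2k+5)/6$. For $k\equiv0,\ldots,5$ modulo $6$, the fractional part of $\delta_k$ is $\frac56,0,\frac12,\frac13,\frac12,0$. Let $\theta_k=j_k/k$ be the fractional part of $r\delta_k$. The sum $\theta_{k-1}+\theta_k$ is at most $\frac23$ for $r=2$, at most $\frac12$ for $r=3$, and always at most $\frac76$. So it is at most $r/3$, and
$$D_k-D_{k-1}-j_{k-1}-j_k=w-(k+1)\theta_k-(k-2)\theta_{k-1}\geq w-\frac{r(k+1)}3>0 .$$
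For (i), note that $D_k^+-D_{k-1}<w+2$. It suffices to see that both integers in the minimum are at least $w+1$. First,
$$D_{k-1}-j_{k-1}-w=\frac{r(k+1)^2}6-k\theta_{k-1}\geq\frac{(k+1)^2}3-\frac{5k}6\geq1 .$$
Second, $\gamma_k-w$ equals $r(k+1)/6$ for $r$ even and $r(k+1)/6-k/2$ for $r$ odd. This is at least $1$ when $r\neq3$.

Let $n\geq4$. Since $N_k=\prod_{i=1}^n(1+k/i)$, the coefficients of the polynomial $\delta_k$ are non-negative and increase with $n$. For $n=4$ we have $\delta_k=(k^3+10k^2+35k+50)/24$. It follows that
$$\delta_k-\delta_{k-1}\geq\frac{3k^2+17k+26}{24}\geq k-1,\qquad\delta_{k-1}\geq2k-1 .$$
Hence $D_k-D_{k-1}>2k-3\geq j_{k-1}+j_k$, and $D_{k-1}\geq r(2k-1)\geq r(k+1)+2j_{k-1}$.
\end{proof}

\subsection{The case $c=n$}

\begin{theorem}[$c=n\geq3$]\label{thmcurves}
For a general rational curve of any degree $d$ in $\PP^n$, the map $\rho_{\nu,k}$ has maximal rank for all $\nu\geq0$ and $k\geq1$.
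\end{theorem}
\begin{proof}
The case $r=1$ is Theorem \ref{known}, and the case $n=r=3$ is Theorem \ref{codim}. We exclude these two cases.

Call a \emph{tree} a connected nodal curve of arithmetic genus zero in $\PP^1\times\PP^n$ that is the union of a graph and of smooth vertical curves. Degrees are measured in $\PP^n$. The tangent bundle of $\PP^1\times\PP^n$ is globally generated, so a tree is a flat limit of graphs of the same degree \cite[II.7]{Kol}.

We prove the theorem by induction on $k$, together with the following statement.
\begin{itemize}
\item[$(H_k)$] There exist a graph $\Gamma$ of degree $D_k-j_k$, a hyperplane $H$ such that $\Hb=\PP^1\times H$ is transverse to $\Gamma$, and $j_k$ vertical lines with the following properties. The lines lie in the fibers through $j_k$ distinct points of $\Gamma\cap\Hb$, they miss $\Gamma$, and none is contained in $\Hb$. The union $Z$ of $\Gamma$ and of the lines satisfies $H^0(\Ic_Z(\nu,k))=H^1(\Ic_Z(\nu,k))=0$.
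\end{itemize}
For $k=1$ the theorem holds because the $\mu_i$'s differ by at most one. It implies $(H_1)$, since $D_1=rn$ and $j_1=0$.

Let $k\geq2$, and put $j=j_{k-1}$ and $d'=D_{k-1}-j$. Let $(d,j')$ be either $(D_k,j_k)$, or a pair $(d,0)$ with $D_{k-1}+j\leq d\leq D_k^+$. By Lemma \ref{num}, the integer $t=d-D_{k-1}-j-j'$ is non-negative.

\medskip\noindent\emph{Step 1: the degenerate curve.}
Take $Z'=\Gamma\cup l_1\cup\cdots\cup l_j$ as in $(H_{k-1})$, with $H=\{T_0=0\}$ and $\Gamma$ the graph of $(g_0:\cdots:g_n)$. Let $(x_i,y_i)$, $1\leq i\leq d'$, be the points of $\Gamma\cap\Hb$, numbered so that $l_i$ lies over $x_i$. Let $Z''\subset\Hb$ be the union of:
\begin{itemize}
\item for each $i\leq j$, the line over $x_i$ that joins $y_i$ to $l_i\cap H$;
\item smooth rational curves of total degree $t$, lying over distinct points $x_i$ with $i>j$, each passing through the corresponding $y_i$;
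\item $j'$ lines lying over distinct zeros of $g_1$.
\end{itemize}
The curves of the second kind are $t$ lines if $n=3$. If $n\geq4$ there are at most $r$ of them, and their degrees are chosen in Step 2. Parts (i) and (ii) of Lemma \ref{num} show that $g_0$ and $g_1$ have enough zeros.

These data, with the zeros of $g_0$ and $g_1$ ordered, form an irreducible family. We take a general member, so that $Z'$ still satisfies $(H_{k-1})$. Then $Z=Z'\cup Z''$ is the disjoint union of a tree of degree $d-j'$ and of $j'$ lines. Since $Z'$ is transverse to $\Hb$, the scheme $Z\cap\Hb$ is the disjoint union of $Z''$ and of the unused points $(x_i,y_i)$.

This is a \emph{general} union of vertical curves and points of $\Hb$. Indeed, suppose that such a general union is given. Pick a general point $y_i$ on each curve of the first two kinds. Take $g_0$ with zeros $x_1,\ldots,x_{d'}$, and take $g_1$ prime to $g_0$ and vanishing under the $j'$ lines of the third kind. Choose $g_2,\ldots,g_n$ by interpolation so that $x_i$ is mapped to $y_i$. Finally, for $i\leq j$, draw $l_i$ through another point of the $i$-th line.

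\medskip\noindent\emph{Step 2: $Z''$ is independent in degree $k$.}
For $n=3$, the curve $Z''$ consists of $d-D_{k-1}\leq\gamma_k$ lines, and Lemma \ref{indep}(i) applies.

For $n\geq4$, put $N'=N_k-N_{k-1}$ and start with $r$ empty groups. Insert the $j+j'$ lines one at a time. Then, $t$ times, raise by one the degree of the additional curve of some group, creating that curve if necessary. Each of these $d-D_{k-1}$ moves increases the load of one group by at most $k+1$. Before any move, the total load is at most
$$k(d-D_{k-1}-1)+j+j'+r\leq rN'+2j+r-1-D_{k-1}<r(N'-k).$$
The first inequality uses $kd+j'\leq r(N_k-1)+k-1$ and the definition of $j$. The second is Lemma \ref{num}(ii). So some group has load at most $N'-k-1$, and we make the move in that group. At the end, Lemma \ref{indep}(ii) applies.

\medskip\noindent\emph{Step 3: conclusion.}
A general point imposes one condition on any non-zero linear system. By Step 2, either $H^0$ or $H^1$ therefore vanishes for the last term of the exact sequence
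$$0\rightarrow\Ic_{Z'}(\nu,k-1)\xrightarrow{T_0}\Ic_Z(\nu,k)\rightarrow\Ic_{Z\cap\Hb,\Hb}(\nu,k)\rightarrow0 .$$
Both groups vanish for the first term. Hence the restriction to $Z$ of forms of bidegree $(\nu,k)$ has maximal rank.

For $(d,j')=(D_k,j_k)$ we have $h^0(\Oc_Z(\nu,k))=r+kD_k+j_k=rN_k$, so the restriction is bijective. The curve $Z$ is transverse to $\Hb'=\{T_1=0\}$, and its $j'$ isolated lines lie in fibers through points where the tree meets $\Hb'$. Smooth the tree, and translate the lines along $\PP^1$ so that they follow these points. This proves $(H_k)$.

For $j'=0$, smoothing $Z$ proves the theorem for $D_{k-1}+j\leq d\leq D_k^+$. Injectivity for $d>D_k^+$ follows by multiplying all the $g_i$'s by a common factor and using semicontinuity. For $d=D_{k-1}+j\leq D_k$, the tree $Z$ is independent and consists of $\Gamma$ and $j$ chains of two lines. Removing a terminal line preserves independence, because sections extend over that line. This gives surjectivity for $D_{k-1}\leq d\leq D_{k-1}+j$. For smaller $d$, surjectivity follows from the induction hypothesis and Proposition \ref{basic}.
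\end{proof}

The image of $\rho_{\nu,k}$ is the part of degree $kd+\nu$ of the ideal $(g_0,\ldots,g_n)^k$. So Theorems \ref{main} and \ref{thmcurves} give the following.

\begin{corollary}\label{powers}
Let $I\subset S$ be generated by $n+1\geq3$ general forms of degree $d$. For all $k\geq1$ and $\nu\geq0$, we have
$$\dim\,(I^k)_{kd+\nu}=\min\left\{(\nu+1)\binom{k+n}{n},\ kd+\nu+1\right\},$$
unless $n=2$, $\nu=0$ and $k\geq d$. If $n\geq3$, every minimal generator of $J$ of bidegree $(\nu,k)$ satisfies $|\nu-kd/(N_k-1)|<1$.
\end{corollary}
\begin{proof}
If $n=2$, then $J_{0,*}$ is generated by the implicit equation, which has degree $d$. So $\rho_{0,k}$ is injective for $k<d$. The other cases of the formula are the two theorems. If $n\geq3$, maximal rank for all $\nu$ means that the degrees of the summands of $\Jc_k$ differ by at most one. This bundle has rank $N_k-1$ and degree $-kd$, whence the last assertion.
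\end{proof}

\subsection{A conjecture of Boij, Fr\"oberg and Lundqvist}
Let $I$ be generated by $v+1$ general forms of degree $d$ in $v$ variables. Conjecture 2 of \cite{BFL} predicts that $I^k$ has the same Hilbert function as an ideal generated by $\binom{k+v}{v}$ general forms of degree $kd$, provided that $k<d^{v-1}$ and
\begin{equation}\label{BFL}
\left(\binom{d+v-1}{v-1}-v-1\right)\binom{k+v}{v}+\binom{k+v+1}{v}\geq\binom{d(k+1)+v-1}{v-1}.
\end{equation}
For $v=2$ this follows from Corollary \ref{powers}. For $v=3$ it is false, so maximal rank does not extend to general parametrizations $\PP^2\rightarrow\PP^3$.

\begin{proposition}[$v=3$, $d\geq5$]
For $k=d^2-6$, a general parametrization $\PP^2\rightarrow\PP^3$ by forms of degree $d$ is followed by a non-zero moving surface of bidegree $(1,k)$. The conjecture fails for this value of $k$.
\end{proposition}
\begin{proof}
Let $R=\KK[X_1,X_2,X_3]$, and let $A=\KK[T_0,\ldots,T_3]$ act on $R$ through the four forms. The $A$-module $M=\bigoplus_{i\geq0}R_{id+1}$ is a direct summand of $R$. It is Cohen--Macaulay of dimension $3$ and multiplicity $d^2$. Its regularity is at most $2$, because $H^2(\Oc_{\PP^2}(id+1))=0$ for $i\geq0$.

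By \cite{Ani}, the Hilbert series of $R/I$ is the truncation of $(1-z^d)^4/(1-z)^3$. So the four forms have no linear syzygy, and $R/I$ vanishes in degrees $\geq2d-1$. The minimal resolution of $M$ is therefore
$$0\rightarrow A(-2)^\beta\oplus A(-3)^\alpha\rightarrow A^3\oplus A(-1)^\gamma\rightarrow M\rightarrow0,\qquad\gamma=\binom{d+3}{2}-12 .$$
Comparing ranks and multiplicities gives $\alpha+\beta=\gamma+3$ and $2\beta+3\alpha-\gamma=d^2$. Hence $\alpha=\binom{d-2}{2}\geq3$.

In the $\gamma\times(\gamma+3)$ matrix of the map to $A(-1)^\gamma$, delete two of the $\alpha$ quadratic columns. By Cramer's rule, applied to a non-zero minor of the largest size, the remaining matrix has a non-zero kernel element of degree at most $\beta+2(\alpha-2)+1=d^2-6$. Its image in $A^3$ is non-zero and maps to zero in $M$. After multiplication by a power of $T_0$, it is the required moving surface.

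It follows that $\dim\,(I^k)_{kd+1}<3\binom{k+3}{3}$. On the other hand,
$$\dim R_{kd+1}-3\binom{k+3}{3}=\frac{k(5d-11)}2>0 .$$
By \cite{Ani}, an ideal of $\binom{k+3}{3}$ general forms of degree $kd$ thus has dimension exactly $3\binom{k+3}{3}$ in degree $kd+1$. Finally, \eqref{BFL} holds. Indeed $\binom{d+2}{2}-4\geq d^2/2$, we have $\binom{k+3}{3}\geq(k+2)^2$ since $k\geq19$, and the right side of \eqref{BFL} is at most $d^2(k+2)^2/2$.
\end{proof}

\end{document}
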